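\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A coin-tossing proof that the Lefthanded Local Lemma\\ is optimal for chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pp}{\mathrm{P}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}
\maketitle

\begin{abstract}
Pegden proved that on chordal dependency graphs, his Lefthanded Local Lemma applies whenever Shearer's condition holds, and gives the same lower bound for the probability that no event occurs.

We give a short, self-contained proof of this theorem. We toss a coin at each vertex, making heads as likely as the vertex labels permit. One application of inclusion--exclusion and one expansion of a product then show that the biases of the coins are the required weights.
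\end{abstract}

\section{Introduction}

Finitely many independent events, each of probability less than 1, can all be avoided with positive probability. The Local Lemma of Erd\H{o}s and Lov\'asz \cite{EL} extends this fact to events whose dependence is limited by a graph. All our graphs are finite and simple, and $u\sim v$ denotes adjacency.

\begin{definition}
Events $\{A_v\}_{v\in V}$ have the graph $G$ on $V$ as a \emph{dependency graph} if, for every $v$, the event $A_v$ is independent of the whole family $\{A_u: u\neq v,\ u\not\sim v\}$.
\end{definition}

The Local Lemma says that $\pp(\bigcap_v\bar A_v)\geq\prod_v(1-x_v)$ whenever the weights $x_v\in[0,1]$ satisfy $\pp(A_v)\leq x_v\prod_{u\sim v}(1-x_u)$ for all $v$. To ask how good this criterion is, label each vertex of $G$ with a number $p_v\in[0,1]$. Call a family of events \emph{admissible} if it has $G$ as a dependency graph and $\pp(A_v)\leq p_v$ for all $v$, and write $G\in\LLL$ if $\pp(\bigcap_v\bar A_v)>0$ for every admissible family. Shearer \cite{Sh} determined $\LLL$ in terms of the following sums over the independent sets of $G$:
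\begin{equation}\label{e.S}
\sss(S):=\sum_{\substack{I\supseteq S\\ I\text{ indep.}}}(-1)^{|I|-|S|}\prod_{v\in I}p_v\qquad(S\subseteq V).
\end{equation}

\begin{theorem}[Shearer]\label{t.shearer}
A labeled graph belongs to $\LLL$ if and only if $\sss(S)\geq0$ for all $S\subseteq V$ and $\sss(\varnothing)>0$. In that case $\sss(\varnothing)$ is the least value of $\pp(\bigcap_v\bar A_v)$ over admissible families.
\end{theorem}

The Local Lemma misses part of $\LLL$ even when $G$ is a single edge. Pegden \cite{P11} showed that for suitably ordered graphs, its hypothesis need only take account of the neighbors below each vertex.

\begin{definition}\label{d.left}
A partial order $\leq$ on $V$ is a \emph{tree order} if $u$ and $v$ are comparable whenever some $w$ has $w<u$ and $w<v$. For a tree order $\leq$, the pair $(G,\leq)$ is a \emph{lefthanded graph} if
\begin{enumerate}
\item adjacent vertices are comparable, and
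\item whenever $w<u<v$ and $v\sim w$, also $v\sim u$.
\end{enumerate}
We write $N_v:=\{u<v: u\sim v\}$.
\end{definition}

The graphs that admit such an order are exactly the chordal graphs; this is deduced in \cite{P12} from a theorem of Gavril \cite{Ga}.

\begin{theorem}[Lefthanded Local Lemma \cite{P11}, as stated in \cite{P12}]\label{t.left}
Let the events $\{A_v\}_{v\in V}$ have a lefthanded dependency graph. If numbers $x_v\in[0,1]$ satisfy $\pp(A_v)\leq x_v\prod_{u\in N_v}(1-x_u)$ for all $v$, then $\pp(\bigcap_v\bar A_v)\geq\prod_v(1-x_v)$.
\end{theorem}

The subject of this note is the main theorem of \cite{P12}, according to which this lemma always attains Shearer's bound.

\begin{theorem}[Pegden]\label{t.main}
Let $(G,\leq)$ be a lefthanded graph with labels $p_v\in[0,1]$, and suppose that $\sss(S)\geq0$ for all $S\subseteq V$ and $\sss(\varnothing)>0$. Then there are numbers $x_v\in[0,1]$ such that
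\begin{equation}\label{e.local}
p_v=x_v\prod_{u\in N_v}(1-x_u)\quad\text{for all }v\in V,
\end{equation}
and
\begin{equation}\label{e.global}
\prod_{v\in V}(1-x_v)=\sss(\varnothing).
\end{equation}
\end{theorem}

We will read $x_v$ as the probability that a coin placed at $v$ shows heads. The right side of \eqref{e.local} is then the probability of heads at $v$ and tails throughout $N_v$, and the left side of \eqref{e.global} is the probability of tails everywhere.

\begin{ex}
Take the complete graph on $1<2<\dots<n$, with every label equal to $p<\frac1n$. With the biases $x_k=p/(1-(k-1)p)$, each position has probability $p$ of carrying the first head, which is \eqref{e.local}. These $n$ events are disjoint, so there is no head at all with probability $1-np=\sss(\varnothing)$, which is \eqref{e.global}.
\end{ex}

The proof in \cite{P12} defines $x_v$ through a ratio of independence polynomials of two subgraphs. It establishes an identity between sets of maximal elements of the tree order, a factorization of the polynomials over down-closed sets, and bounds on their values, and then verifies \eqref{e.local} and \eqref{e.global} by two telescoping products. The proof below needs none of these steps, and never passes to a subgraph.

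Its ingredients have precedents. Making adjacent events disjoint is Shearer's idea \cite{Sh}. For powers of the infinite path, Mathieu and Temmel \cite{MT} obtained such events from coins by the rule we use, building on calculations of Liggett, Schonmann and Stacey \cite{LSS}. For chordal graphs, He, Li, Liu, Wang and Xia \cite[Lemma 46]{HLLWX} built such events from independent variables by induction, removing one simplicial vertex at a time. Observation \ref{o.coins} is, after a change of variables, an identity of Radchenko and Rodriguez Villegas \cite[\S\S2--3]{RV}, who prove it by deleting a simplicial vertex and rescaling the variables at its neighbors. Their statement concerns rational functions; to get Theorem \ref{t.main} from it, one must still show that \eqref{e.local} is solvable in $[0,1]$, for instance by carrying Shearer's inequalities through the induction. Finally, the inequality in \eqref{e.chain} reflects the well-known fact that under Shearer's condition, lowering the labels cannot decrease $\sss(\varnothing)$ (see \cite{Sh,SS}).

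What we add is a way of combining these ideas that needs no induction on the graph. We choose the biases greedily and cap them at 1, so that they are probabilities from the outset. A single computation then shows both that the cap is never reached and that \eqref{e.global} holds.

Section \ref{s.proof} contains the entire proof, and uses none of the results quoted above. Sections \ref{s.alg} and \ref{s.lop} note that the same coins also give the two consequences drawn in \cite{P12}.

\section{Proof}\label{s.proof}

Given numbers $x_v\in[0,1]$ on the vertices of a lefthanded graph, put
\[
q_v:=x_v\prod_{u\in N_v}(1-x_u).
\]

\begin{observ}\label{o.coins}
For any such numbers,
\[
\prod_{v\in V}(1-x_v)=\sum_{I\text{ \rm indep.}}\ \prod_{v\in I}(-q_v).
\]
\end{observ}

\begin{proof}
Toss independent coins at the vertices, the coin at $v$ showing heads with probability $x_v$. Let $A_v$ be the event that $v$ shows heads and all of $N_v$ shows tails, so that $\pp(A_v)=q_v$.
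\begin{enumerate}
\item[(a)] \emph{No $A_v$ occurs if and only if all coins show tails.} Indeed, if $v$ is minimal among the vertices showing heads, then $A_v$ occurs.
\item[(b)] \emph{Events at adjacent vertices are disjoint.} Adjacent vertices are comparable, say $u\in N_v$, and then $A_u$ and $A_v$ disagree about the coin at $u$.
\item[(c)] \emph{Events at distinct nonadjacent vertices $u,v$ involve no common coin.} A common coin would lie at some $w\in N_u\cap N_v$. Since $\leq$ is a tree order, we would have, say, $w<u<v$, and then $v\sim w$ would force $v\sim u$.
\end{enumerate}
By (c), $\pp(\bigcap_{v\in I}A_v)=\prod_{v\in I}q_v$ when $I$ is an independent set, and by (b) this probability is 0 for all other $I$. The right side of the identity is therefore the inclusion--exclusion formula for $\pp(\bigcap_v\bar A_v)$, which equals the left side by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
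Go through the vertices from the bottom of the order upward, and let $x_v$ be the largest number in $[0,1]$ for which $q_v\leq p_v$. By this choice,
\begin{equation}\label{e.either}
\text{each $v$ has }\ q_v=p_v\ \text{ or }\ x_v=1.
\end{equation}
Write $q_v=(1-\ep_v)p_v$ with $\ep_v\geq0$, taking $\ep_v=0$ if $p_v=0$. Then
\begin{equation}\label{e.chain}
\prod_{v\in V}(1-x_v)
=\sum_{I\text{ indep.}}\ \prod_{v\in I}(\ep_v-1)p_v
=\sum_{S\subseteq V}\sss(S)\prod_{v\in S}\ep_v
\geq\sss(\varnothing)>0.
\end{equation}
The first equality is Observation \ref{o.coins}. The second comes from expanding $\prod_{v\in I}(\ep_v-1)=\sum_{S\subseteq I}(-1)^{|I|-|S|}\prod_{v\in S}\ep_v$ and comparing with \eqref{e.S}. The inequalities follow from the hypotheses on $\sss$.

Since the product in \eqref{e.chain} is positive, no $x_v$ equals 1. So \eqref{e.either} gives $q_v=p_v$ for all $v$, which is \eqref{e.local}. Every $\ep_v$ is then 0, and the equalities in \eqref{e.chain} give \eqref{e.global}.
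\end{proof}

\section{Algorithm}\label{s.alg}

The greedy choice makes sense for arbitrary labels. With $c_v=\prod_{u\in N_v}(1-x_u)$, it reads
\begin{equation}\label{e.greedy}
x_v=\begin{cases}p_v/c_v&\text{if }p_v<c_v,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Apart from the cap, this is the recursion by which Pegden tests membership in $\LLL$. The coins justify his test without any appeal to Shearer's theorem, and they supply an explicit counterexample when the test fails.

\begin{cor}\label{c.alg}
For any labeled lefthanded graph, define the $x_v$ by \eqref{e.greedy}. Then $\prod_v(1-x_v)$ is the least value of $\pp(\bigcap_v\bar A_v)$ over admissible families. In particular, $G\in\LLL$ if and only if every $x_v<1$.
\end{cor}

\begin{proof}
The coin events are admissible, by (c) and because $q_v\leq p_v$. By (a) they attain the value $\prod_v(1-x_v)$. If some $x_v=1$, this value is 0 and so is least. Otherwise $q_v=p_v$ for all $v$ by \eqref{e.either}, and Theorem \ref{t.left} shows that no admissible family gives a smaller value.
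\end{proof}

\section{Lopsidedness}\label{s.lop}

A labeled graph is a \emph{lopsidependency graph} for $\{A_v\}_{v\in V}$ if
\[
\pp\Bigl(A_v\Bigm|\bigcap_{w\in W}\bar A_w\Bigr)\leq p_v
\]
for every $v$ and every set $W\subseteq V\setminus\{v\}$ of nonneighbors of $v$ for which the left side is defined. The lopsided form of Theorem \ref{t.left} \cite{P11,P12} states that if such a graph is lefthanded, and numbers $x_v\in[0,1]$ satisfy $p_v\leq x_v\prod_{u\in N_v}(1-x_u)$ for all $v$, then $\pp(\bigcap_v\bar A_v)\geq\prod_v(1-x_v)$.

The coin events, being admissible, have $G$ as a lopsidependency graph. Using the lopsided lemma in the last sentence of its proof, we see that Corollary \ref{c.alg} remains true when the minimum is taken over all families with lopsidependency graph $G$. This recovers Pegden's remark that the lopsided lemma is also optimal for chordal graphs.

\end{document}
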